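\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\setenumerate{label=(\arabic*)}

\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbu}{\mathbb{U}}
\DeclareMathOperator*{\holim}{holim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Cup products beyond the dimension of a Peano continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barratt and Milnor showed that the covering dimension of a compact metric space does not bound the degrees in which it has singular homology. We show that dimension does not bound the multiplicative structure either. There is a three-dimensional Peano continuum whose rational singular cohomology ring maps onto that of every simply connected finite complex. Nevertheless, the canonical homomorphism $\Psi_n$ from its $n$-th homotopy group to its $n$-th \v{C}ech homotopy group is an isomorphism for every $n$. The main tool is a criterion for $\Psi_n$ to be an isomorphism in all degrees at once. With it, we also realize the profinite completion of any simply connected finite $d$-complex as a Peano continuum of dimension at most $d+1$, and we construct a four-dimensional compact metric space of weak homotopy type $K(\bbr,2)$.
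\end{abstract}

\section{Introduction}

The homotopy groups of a compact metric space $X$ are compared with those of its approximating polyhedra by the canonical homomorphisms $\Psi_n:\pi_n(X,x_0)\to\check{\pi}_n(X,x_0)$. Kozlowski and Segal \cite{KS} proved that $\Psi_n$ is an isomorphism when $X$ is $LC^n$. Aceti and Brazas \cite{AB} showed that when $X$ is only $LC^{n-1}$, the kernel of $\Psi_n$ is the $n$-th Spanier group of \cite{BKP}, and that $\Psi_n$ is an isomorphism if, in addition, all sufficiently small $n$-spheres are null-homotopic in $X$. These theorems reach as far as the first degree in which local connectivity fails. A finite-dimensional compactum to which they apply in every degree is an ANR. In this paper, we find a class of finite-dimensional continua, far from being ANRs, for which every $\Psi_n$ is an isomorphism. We use this class to study how much of singular homotopy theory is controlled by dimension.

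A one-dimensional separable metric space has no singular homology above degree one \cite{CF}. In dimension two this fails: Barratt and Milnor \cite{BM} proved that a shrinking wedge of $2$-spheres has non-trivial rational homology in every degree $n\geq 2$. Their classes are represented by spheres, so all products of positive-degree cohomology classes vanish on them. Thus their example leaves room for a multiplicative bound. In a connected $d$-dimensional complex, and in the \v{C}ech cohomology of a $d$-dimensional continuum, a product of more than $d$ positive-degree classes is zero. (See \cite{Sri} for the role of \v{C}ech cup-length in the Lusternik--Schnirelmann theory of Peano continua.) Our main result shows that nothing of this kind holds for singular cohomology.

\begin{theorem}\label{thmuniversal}
There is a three-dimensional, simply connected, $LC^1$ Peano continuum $\bbu\subseteq\bbr^5$, locally contractible at all points but one, with the following properties.
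\begin{enumerate}
\item $\Psi_n:\pi_n(\bbu)\to\check{\pi}_n(\bbu)$ is an isomorphism for every $n\geq 1$.
\item For every connected finite CW-complex $K$ there is a map $f:K\to\bbu$ such that $f_*:H_n(K;\bbq)\to H_n(\bbu;\bbq)$ is injective for all $n\neq 1$.
\item The singular cohomology ring $H^*(\bbu;\bbq)$ contains a free graded-commutative algebra with infinitely many generators in each degree $n\geq 2$.
\end{enumerate}
\end{theorem}

In particular, the rational cohomology ring of every simply connected finite complex is a quotient of $H^*(\bbu;\bbq)$. Taking $K=\mathbb{CP}^m$ gives maps into one three-dimensional space whose Lusternik--Schnirelmann category is arbitrarily large. By (1), all of this happens although polyhedral approximation computes every homotopy group of $\bbu$ correctly.

The source of these examples is arithmetic. For suitable infinite complexes, coarsening the topology at a single vertex has the same effect on weak homotopy type as completion in the sense of Sullivan \cite{Sul} and Bousfield--Kan \cite{BK}. This leads to our second result.

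\begin{theorem}\label{thmcompletion}
Let $K$ be a simply connected finite CW-complex of dimension $d$ and let $S$ be a set of primes. There is an $LC^1$ Peano continuum $X$ of dimension at most $d+1$, locally contractible away from one point, which is weakly homotopy equivalent to $\prod_{p\in S}K^{\wedge}_p$. For every $n\geq 1$, the map $\Psi_n$ is an isomorphism and
\[\pi_n(X)\cong\pi_n(K)\otimes\prod_{p\in S}\bbz_p.\]
\end{theorem}

The same methods produce Eilenberg--MacLane spaces that have no finite-dimensional CW-model. Here $\bbr$ is regarded as an abstract group.

\begin{theorem}\label{thmem}
For every even $n\geq 2$ there is a path-connected compact metric space $E$ of dimension $n+2$ such that $\pi_n(E)\cong\bbr$ and $\pi_i(E)=0$ for $i\neq n$. Moreover, $\ker(\Psi_n)=\pi_n(E)$.
\end{theorem}

All three results rest on a comparison theorem, Theorem \ref{thmcomparison}. It shows, for instance, that a shrinking wedge of finite Moore spaces for distinct primes is weakly equivalent to their product. The corresponding statement about the lowest homotopy group alone is a case of a theorem of Eda and Kawamura \cite{EK}; see also \cite{Br}. In Section \ref{seccompletion} we apply the comparison theorem to a compactified mapping telescope, a construction going back to Milnor \cite{Mil}. In Section \ref{secuniversal} we prove Theorem \ref{thmuniversal}. The point is that a product over infinitely many primes has rational cohomology, although none of its factors does. Disjoint sets of primes then carry independent classes at no cost in dimension. Theorem \ref{thmem} is proved in Section \ref{secem}. In Section \ref{secwedges} we show that, for shrinking wedges of simply connected finite complexes of bounded dimension, our arithmetic hypotheses are also necessary.

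Two natural questions are not settled here. We do not know whether part (2) of Theorem \ref{thmuniversal} can hold in dimension two; dimension one is excluded by \cite{CF}. We also do not know whether it has an analogue with finite coefficients.

\section{Preliminaries and Notation}

Homology and cohomology are singular. We write $\bbf_p$ for the field with $p$ elements and $\bbz_p$ for the $p$-adic integers. Relative groups of a map are those of its mapping cylinder. Localization and completion of a space mean those of its singular complex. A space is $LC^n$ if each neighborhood $U$ of a point contains a neighborhood $V$ of that point such that all maps $S^k\to V$, $0\leq k\leq n$, are null-homotopic in $U$.

\subsection{Towers and \v{C}ech homotopy groups}

A tower of groups $G_0\leftarrow G_1\leftarrow\cdots$ is \textit{pro-trivial} if for each $k$ some bonding map $G_l\to G_k$ is zero. A map of towers of abelian groups is a \textit{pro-isomorphism} if its kernel and cokernel are pro-trivial. For a tower of based spaces there is Milnor's exact sequence \cite[IX.3]{BK}
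\[0\to{\varprojlim}^1\pi_{n+1}(A_l)\to\pi_n(\holim_l A_l)\to\varprojlim\pi_n(A_l)\to 0,\]
whose first term vanishes if the groups $\pi_{n+1}(A_l)$ are finite. If $X$ is the inverse limit of a tower of finite CW-complexes $A_l$, then $\check{\pi}_n(X)=\varprojlim\pi_n(A_l)$ and $\Psi_n$ is induced by the projections \cite{MS}.

\subsection{Completion}

Fix a set $S$ of primes. Call an abelian group \textit{$S$-bounded} if it is annihilated by a positive integer all of whose prime factors lie in $S$. These groups form an acyclic ideal in the sense of Serre. Hence, for a map of simply connected spaces, all relative homology groups are $S$-bounded if and only if all relative homotopy groups are \cite[Section 9.6]{Sp}.

Write $A^{\wedge}=\prod_{p\in S}A^{\wedge}_p$, where $A^{\wedge}_p$ is the Bousfield--Kan $p$-completion. A map $A\to B$ is an \textit{$S$-completion} if it is weakly equivalent, under $A$, to $A\to A^{\wedge}$. We use the following facts from \cite{BK}.

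\begin{enumerate}[label=(C\arabic*)]
\item If $A$ is simply connected, then so is $A^{\wedge}$, and $A\to A^{\wedge}$ is an isomorphism on $H_*(-;\bbf_p)$ for $p\in S$. If the homotopy groups of $A$ are also finitely generated, then $\pi_n(A^{\wedge})\cong\pi_n(A)\otimes\prod_{p\in S}\bbz_p$ (VI.5).
\item If $A$ is connected and simple with $S$-bounded homotopy groups, then $A\to A^{\wedge}$ is a weak equivalence (VI.5).
\item Completion preserves fibrations with connected fiber and simply connected base (II.4--5).
\item If a map of towers $\{A_l\}\to\{B_l\}$ of connected spaces induces a pro-isomorphism on $H_n(-;\bbf_p)$ for all $n$ and all $p\in S$, then $\holim A_l^{\wedge}\to\holim B_l^{\wedge}$ is a weak equivalence (the tower lemma of III.6, together with III.3).
\end{enumerate}

\subsection{Loop spaces}

We also need three classical facts about loop spaces.

\begin{enumerate}[label=(L\arabic*)]
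\item The rational Hurewicz map of a connected loop space is injective \cite[Appendix]{MM}. A simply connected space has injective rational Hurewicz map if and only if its rationalization is a product of Eilenberg--MacLane spaces.
\item For simply connected CW-complexes $W,W'$ and field coefficients, $H_*(\Omega(W\vee W'))$ is the free product of the algebras $A=H_*(\Omega W)$ and $A'=H_*(\Omega W')$ \cite{Lem}. Thus it is naturally the direct sum of the alternating tensor products of the augmentation ideals $\bar A$ and $\bar A'$. Taking adjoints and applying the Hurewicz map sends Whitehead products to graded commutators, up to sign \cite[Ch.~X]{Wh}.
\item The space $\Omega S^{n+1}$ is homotopy equivalent to the union of the finite James complexes $S^n=J_1(S^n)\subseteq J_2(S^n)\subseteq\cdots$. For even $n$ we have $H^*(J_m(S^n);\bbq)=\bbq[x]/(x^{m+1})$ with $x$ in degree $n$ \cite[Ch.~VII]{Wh}.
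\end{enumerate}

In (L2), $W'$ may be any simply connected space, provided $W$ is based at a vertex. Indeed, $W\vee W'$ is then obtained from $W'$ by attaching cells, so replacing $W'$ by a CW-approximation does not change its weak homotopy type.

\section{Shrinking Complexes}

\begin{definition}
Let $T$ be a CW-complex with a vertex $x_0$. A \textit{tail filtration} of $T$ is a sequence of subcomplexes $T=T_0\supseteq T_1\supseteq\cdots$ with intersection $\{x_0\}$, each containing all but finitely many cells of $T$. The associated \textit{shrinking complex} $X$ is the set $T$ with the coarsest topology for which all collapse maps $T\to T/T_l$ are continuous. We write $X_k$ for the set $T_k$ as a subspace of $X$.
\end{definition}

\begin{example}\label{exwedge}
If $W_0,W_1,\dots$ are finite complexes based at vertices and $T_k=\bigvee_{j\geq k}W_j$, then $X$ is the shrinking wedge of the $W_j$.
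\end{example}

Each $T/T_l$ is a finite complex. The natural map $X\to\varprojlim T/T_l$ is a bijection, and hence a homeomorphism by the definition of the topology. So $X$ is compact and metrizable, each $X_k$ is closed, and every neighborhood of $x_0$ contains some $X_k$. The identity $T\to X$ is continuous and is a homeomorphism away from $x_0$. The countable sum theorem gives $\dim X=\dim T$.

For $k\leq l$, the space $X_k$ is obtained from $X_l$ by attaching the finitely many cells of $T_k\setminus T_l$, because a continuous surjection of compact Hausdorff spaces is a quotient map. In particular, $X_k$ is the homotopy pushout of $T_k\leftarrow T_{k+1}\to X_{k+1}$, and
\begin{equation}\label{eqexcision}
H_*(T_k,T_{k+1})\cong H_*(X_k,X_{k+1}).
\end{equation}

The next lemma expresses the familiar fact that an infinite sequence of shrinking homotopies can be concatenated.

\begin{lemma}\label{lemholim}
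The space $\holim_k X_k$ is contractible. Hence $\varprojlim_k\pi_n(X_k)=0$ for all $n\geq 1$.
\end{lemma}

\begin{proof}
This homotopy limit is the space of maps $\alpha:[0,\infty)\to X$ with $\alpha([k,\infty))\subseteq X_k$ for all $k$, in the compact-open topology. Put $h_s(\alpha)(t)=\alpha(s+t)$ for $0\leq s<\infty$, and let $h_\infty(\alpha)$ be constant at $x_0$. If $s\geq k$, then $h_s(\alpha)$ has image in $X_k$ for every $\alpha$. Therefore $h$ is continuous at $s=\infty$ and is a contraction. The second statement follows from Milnor's sequence.
\end{proof}

\begin{lemma}\label{lemlc1}
If every $T_k$ is simply connected, then every $X_k$ is simply connected and $X$ is an $LC^1$ Peano continuum.
\end{lemma}

\begin{proof}
Each $X_k$ is path connected, being a continuous image of $T_k$. By van Kampen's theorem for the homotopy pushout above, $\pi_1(X_{k+1})\to\pi_1(X_k)$ is an isomorphism. The inverse limit of these groups is trivial by Lemma \ref{lemholim}, so each of them is trivial.

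Away from $x_0$ the space $X$ is locally contractible. Let $U$ be an open neighborhood of $x_0$ and choose $X_k\subseteq U$. Since $X$ arises from $X_k$ by attaching finitely many cells, some neighborhood of $X_k$ deforms into $X_k$ by a homotopy fixing $X_k$. On a small enough neighborhood $V$ of $x_0$, this deformation stays in $U$. As $X_k$ is simply connected, maps of $S^0$ and $S^1$ into $V$ are null-homotopic in $U$.
\end{proof}

We now prove the comparison theorem. The spaces $Y_k$ in its proof represent the Steenrod homotopy types of the $X_k$; see \cite{Mel}.

\begin{theorem}\label{thmcomparison}
Let $S$ be a set of primes and let $X$ be the shrinking complex of a tail filtration such that
\begin{enumerate}[label=(\alph*)]
\item each $T_k$ is simply connected,
\item each group $H_n(T_k,T_{k+1};\bbz)$ is $S$-bounded,
\item the tower $\{H_n(T_k;\bbf_p)\}_k$ is pro-trivial for all $n\geq 1$ and $p\in S$.
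\end{enumerate}
Then the identity $T\to X$ is an $S$-completion, and $\Psi_n:\pi_n(X)\to\check{\pi}_n(X)$ is an isomorphism for every $n\geq 1$.
\end{theorem}

\begin{proof}
Put $Q_{k,l}=T_k/(T_k\cap T_l)$ and $Y_k=\holim_l Q_{k,l}$. The collapse maps give strictly commuting maps of towers
\[\{T_k\}\to\{X_k\}\to\{Y_k\}.\]
By (a) and (b), each $Q_{k,l}$ is a simply connected finite complex whose homotopy groups are finite and $S$-bounded. Milnor's sequence identifies $\pi_n(Y_0)$ with $\check{\pi}_n(X)$, in such a way that $X\to Y_0$ induces $\Psi_n$. It is therefore enough to show that $T_k\to Y_k$ is an $S$-completion and that $X_k\to Y_k$ is a weak equivalence.

\textit{Step 1: $T_k\to Y_k$ is an $S$-completion.} By (c), the map from the constant tower $T_k$ to $\{Q_{k,l}\}_l$ is a pro-isomorphism on mod $p$ homology for $p\in S$. Facts (C2) and (C4) give weak equivalences
\[Y_k=\holim_l Q_{k,l}\longrightarrow\holim_l Q_{k,l}^{\wedge}\longleftarrow T_k^{\wedge},\]
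which are natural in $k$ and compatible with the maps from $T_k$. In particular, $Y_k$ is simply connected.

\textit{Step 2: the tower $\{H_n(Y_k,X_k)\}_k$ is constant.} Let $F$ be the homotopy fiber of $T_{k+1}\to T_k$. Since both spaces are simply connected, $F$ is connected and simple. By (b), its homotopy groups are $S$-bounded. By Step 1, (C2) and (C3), the homotopy fiber of $Y_{k+1}\to Y_k$ is weakly equivalent to $F$. Thus the groups $H_n(Y_k,Y_{k+1})$ are $S$-bounded.

Now consider the homomorphism
\[H_*(T_k,T_{k+1};\Lambda)\to H_*(Y_k,Y_{k+1};\Lambda).\]
For $\Lambda=\bbf_p$ with $p\in S$, it is an isomorphism by (C1) and the five lemma. For $\Lambda=\bbz[S^{-1}]$, both sides vanish. The homology groups of the corresponding algebraic mapping cone are therefore $S$-torsion groups on which each $p\in S$ acts invertibly. So they are zero, and the homomorphism is an isomorphism for $\Lambda=\bbz$.

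By \eqref{eqexcision}, the map $H_*(X_k,X_{k+1})\to H_*(Y_k,Y_{k+1})$ is an isomorphism too. This says that the square formed by these four spaces has acyclic total cofiber. Reading the square in the other direction, we obtain isomorphisms
\[H_n(Y_{k+1},X_{k+1})\to H_n(Y_k,X_k).\]

\textit{Step 3: these groups vanish.} Let $\Phi_k$ be the homotopy fiber of $X_k\to Y_k$. Since $Q_{k,l}$ is a point for $k\geq l$, the space $\holim_kY_k=\holim_l\holim_kQ_{k,l}$ is weakly contractible. So is $\holim_kX_k$, by Lemma \ref{lemholim}. Hence $\holim_k\Phi_k$ is weakly contractible, and Milnor's sequence gives
\[\varprojlim_k\pi_n(Y_k,X_k)=0\qquad(n\geq 2).\]
Suppose that $n$ is the least degree in which $H_n(Y_k,X_k)\neq 0$. By Step 2, $n$ does not depend on $k$. Since $X_k$ and $Y_k$ are simply connected, we have $n\geq 2$, and the relative Hurewicz theorem gives natural isomorphisms $\pi_n(Y_k,X_k)\cong H_n(Y_k,X_k)$. This tower is constant and non-zero, which contradicts the vanishing of its limit. Thus $X_k\to Y_k$ is a homology isomorphism of simply connected spaces, and so a weak equivalence.
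\end{proof}

\begin{corollary}\label{corproduct}
Let $W_0,W_1,\dots$ be simply connected finite complexes for which $\widetilde{H}_*(W_j;\bbz)$ is finite, of order $N_j$, and let $X$ be their shrinking wedge. If each prime divides only finitely many $N_j$, then every $\Psi_n$ is an isomorphism. If the $N_j$ are pairwise coprime, then the inclusion $X\to\prod_jW_j$ is a weak equivalence.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thmcomparison} to Example \ref{exwedge}, with $S$ the set of all primes. If the $N_j$ are pairwise coprime, the K\"unneth theorem shows that $\bigvee_{j\leq l}W_j\to\prod_{j\leq l}W_j$ is a homology isomorphism, and hence a homotopy equivalence. So $\pi_n(X)\cong\check{\pi}_n(X)\cong\prod_j\pi_n(W_j)$ by means of the projections.
\end{proof}

\section{A proof of Theorem \ref{thmcompletion}}\label{seccompletion}

We need a substitute for the degree $N$ self-map of a sphere. Suitable self-maps do not exist for all finite complexes; they are the subject of the theory of $p$-universal spaces \cite{MOT}. For our purpose the domain may be changed, and then the construction is elementary.

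\begin{lemma}\label{lemdegree}
Let $K$ be a finite complex with one vertex and no $1$-cells, and let $N\geq 1$. There is a complex $K'$ with the same number of cells in each dimension and a cellular map $f:K'\to K$ such that $f$ is an isomorphism on $H_*(-;\bbz[1/N])$ and its cellular chain map is divisible by $N$ in positive degrees.
\end{lemma}

\begin{proof}
We use induction on the number of cells. Write $K=L\cup_\alpha e^n$ with $n=\dim K\geq 2$, and suppose $f:L'\to L$ has been constructed. Both $L$ and $L'$ are simply connected, so $f$ is an isomorphism on homotopy groups after inverting $N$. Hence there are $a\geq 0$ and a cellular map $\alpha':S^{n-1}\to L'$ with $[f\alpha']=N^a[\alpha]$. It follows that $f\alpha'$ extends to a map $\beta:D^n\to K$ that has degree $N^a$ onto $K/L=S^n$.

Let $\mu$ be a self-map of $(D^n,S^{n-1})$ of degree $N$. Form $K'$ by attaching an $n$-cell to $L'$ along $\alpha'\mu$, and extend $f$ over this cell by $\beta\mu$. The new cell is sent to $N$ times a cellular chain. The induced map $K'/L'\to K/L$ has degree $N^{a+1}$, so the five lemma completes the induction.
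\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcompletion}]
Since $H_d(K)$ is free, $K$ is homotopy equivalent to a finite complex $K_0$ of dimension at most $d$ with one vertex and no $1$-cells \cite[Proposition 4C.1]{Hat}. Let $N_k$ be the product of the primes $p\in S$ with $p\leq k$. Apply Lemma \ref{lemdegree} recursively, with $N=N_k$, to obtain maps $f_k:K_{k+1}\to K_k$.

Let $T$ be the union of the reduced mapping cylinders of $f_0,f_1,\dots$, glued end to end, and let $T_k$ be the union of those of $f_k,f_{k+1},\dots$. This is a tail filtration of a complex of dimension at most $d+1$. The inclusion $K_k\to T_k$ is a homotopy equivalence, and under these equivalences $T_{k+1}\to T_k$ becomes $f_k$.

The groups $H_n(T_k,T_{k+1})$ are finitely generated and vanish after inverting $N_k$, so they are $S$-bounded. For $p\in S$ and $k\geq p$, the map $f_k$ is zero on reduced mod $p$ homology. Thus Lemma \ref{lemlc1} and Theorem \ref{thmcomparison} apply to the shrinking complex $X$. The formula for $\pi_n(X)$ follows from (C1).
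\end{proof}

\section{A proof of Theorem \ref{thmuniversal}}\label{secuniversal}

The space $\bbu$ will be a shrinking wedge of three-dimensional Moore spaces. Cohomology classes of even degree will come from using large powers of each prime. Classes of odd degree will come from using many summands for each prime.

\subsection{Moore spaces as fibers of localization}

For a prime $p$ and $n\geq 2$, let $P_{p,n}$ be the complex with one vertex, $n$-cells $s_1,s_2,\dots$, and $(n+1)$-cells attached along $ps_1$ and along $ps_{i+1}-s_i$ for $i\geq 1$. It is a Moore space of type $(\bbz/p^\infty,n)$. The subcomplex $P^a_{p,n}$ formed by the first $a$ cells of each positive dimension is a Moore space of type $(\bbz/p^a,n)$. The inclusions between these subcomplexes are injective on $H_n$.

\begin{lemma}\label{lemfiber}
Let $B$ be a wedge of $b<\infty$ spheres of dimension $n+1\geq 3$, and let $F_p$ be the homotopy fiber of the localization $B\to B[1/p]$. Then $F_p$ is weakly equivalent to a wedge of $b$ copies of $P_{p,n}$, and there are exact sequences
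\[0\to\pi_{i+1}(B)\otimes\bbz/p^\infty\to\pi_i(F_p)\to\{p\text{-primary torsion of }\pi_i(B)\}\to 0.\]
\end{lemma}

\begin{proof}
The exact sequences come from the homotopy sequence of the fibration. They show that $F_p$ is simply connected with $p$-primary torsion homotopy groups. So its reduced homology is $p$-primary torsion. It follows that $H_i(B[1/p];H_j(F_p))=0$ for $i,j>0$, and the Serre spectral sequence reduces to a long exact sequence
\[\cdots\to\widetilde{H}_{j+1}(B)\to\widetilde{H}_{j+1}(B[1/p])\to\widetilde{H}_j(F_p)\to\widetilde{H}_j(B)\to\cdots.\]
Thus $\widetilde{H}_*(F_p)$ is $(\bbz/p^\infty)^b$, concentrated in degree $n$. A simply connected Moore space is determined up to weak equivalence by its homology.
\end{proof}

For the rest of this section, $B=S^3\vee S^3$, and $\partial_p:\Omega B[1/p]\to F_p$ is the connecting map.

\begin{lemma}\label{lemhurewicz}
For any set $R$ of primes, the rational Hurewicz map of $F=\prod_{p\in R}F_p$ is injective.
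\end{lemma}

\begin{proof}
Let $G=\prod_{p\in R}\Omega B[1/p]$ and $\partial=\prod\partial_p:G\to F$. The cokernel of $\partial_\#$ in degree $i$ is the product over $p\in R$ of the $p$-primary torsion subgroups of $\pi_i(B)$. This product is finite, because $\pi_i(B)$ is finitely generated. So we can choose subspaces $V_i\subseteq\pi_i(G)\otimes\bbq$ that map isomorphically onto $\pi_i(F)\otimes\bbq$.

Since $G$ is a simply connected loop space, (L1) identifies $G_\bbq$ with $\prod_iK(\pi_i(G)\otimes\bbq,i)$. The composite $\prod_iK(V_i,i)\to G_\bbq\to F_\bbq$ is then a weak equivalence, and (L1) applies again.
\end{proof}

For each even $n\geq 2$, Hilton's theorem provides an element $\beta_n\in\pi_{n+1}(B)$ of infinite order. Represent $\beta_n/p$ by a map $S^{n+1}\to B[1/p]$, and put
\[g_{n,p}=\partial_p\circ\Omega(\beta_n/p):\Omega S^{n+1}\to F_p.\]
Let $\xi_{n,p}\in\pi_n(F_p)$ be the restriction of $g_{n,p}$ to the bottom sphere. The class of $\beta_n$ modulo torsion is divisible by only finitely many primes. So $\xi_{n,p}$ has order exactly $p$ for all but finitely many $p$.

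By Lemma \ref{lemfiber} and compactness, for each $p$ there are an integer $a_p\geq 1$ and a map
\[j_p:M_p\vee M_p\to F_p,\qquad\text{where }M_p=S^2\cup_{p^{a_p}}e^3,\]
such that the restriction of $g_{n,p}$ to $J_p(S^n)$ factors through $j_p$ up to homotopy for every even $n\leq p$. We fix these choices.

\subsection{Large wedges of Moore spaces}

The following argument is a counting version of the idea of Barratt and Milnor \cite{BM} that a null-homologous sphere has bounded complexity.

Consider the triples $(n,Q,\gamma)$ in which $n\geq 3$, $Q$ is a finite complex of dimension less than $n$ with one vertex and no $1$-cells, and $\gamma\in\pi_n(Q)$. Up to homotopy equivalence there are countably many. List representatives as $(n_i,Q_i,\gamma_i)$, $i\geq 1$.

\begin{lemma}\label{lemcount}
For each prime $p$ there is a wedge $W_p$ of finitely many, and at least two, copies of $M_p$ with the following property. For each $n$ with $3\leq n\leq p$ there is $\alpha_{n,p}\in\pi_n(W_p)$ such that
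\[k\alpha_{n,p}\neq\varphi_\#(\gamma_i)\]
whenever $1\leq k<p$, $i\leq p$, $n_i=n$, and $\varphi:Q_i\to W_p$ is a based map.
\end{lemma}

\begin{proof}
Write $M_p=\Sigma A$ with $A=S^1\cup_{p^{a_p}}e^2$, and let $W(r)$ be a wedge of $r$ copies of $M_p$. The Hilton--Milnor theorem \cite[Ch.~XI]{Wh} gives
\[\pi_n(W(r))\cong\bigoplus_{w\geq 1}\pi_n(\Sigma A^{\wedge w})^{b_w(r)},\]
where the number $b_w(r)$ of basic products of weight $w$ is a polynomial in $r$ with leading term $r^w/w$. The complex $\Sigma A^{\wedge w}$ is $w$-connected, its homotopy groups are finite $p$-groups, and its $(w+1)$-st homotopy group is non-zero. Therefore $\log|\pi_n(W(r))|$ is a polynomial in $r$ of degree $n-1$ with positive leading coefficient, for each $n\geq 2$.

The number of based homotopy classes of maps $Q_i\to W(r)$ is at most the product of the orders $|\pi_{\dim e}(W(r))|$ over the positive-dimensional cells $e$ of $Q_i$. If $n_i=n$, this is $\exp(O(r^{n-2}))$. Multiplication by $k$ is a bijection of $\pi_n(W(r))$ for $1\leq k<p$. So, with $p$ fixed, the stated conditions exclude at most $\exp(O(r^{n-2}))$ elements of $\pi_n(W(r))$. For large $r$ some element remains, for each of the finitely many $n$ in question.
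\end{proof}

\subsection{The space $\bbu$}

For $n\geq 2$ and $m\geq 1$, let $E_n^m$ be $S^n$ if $n$ is odd and $J_m(S^n)$ if $n$ is even. In both cases $H^n(E_n^m;\bbq)\cong\bbq$.

\begin{lemma}\label{lemclass}
Let $R$ be an infinite set of primes, let $W_R=\prod_{p\in R}W_p$, and let $n\geq 2$. There is a class $u\in H^n(W_R;\bbq)$ such that, for every $m\geq 1$, some map $e:E_n^m\to W_R$ satisfies $e^*(u)\neq 0$.
\end{lemma}

\begin{proof}
Suppose first that $n$ is even. The element $\xi=(\xi_{n,p})_{p\in R}$ of $\pi_n(\prod_{p\in R}F_p)$ has infinite order, since $R$ is infinite. By Lemma \ref{lemhurewicz}, some class $v\in H^n(\prod_{p\in R}F_p;\bbq)$ takes a non-zero value on $\xi$. Retracting each $W_p$ onto two of its summands and applying $j_p$ gives a map $\rho:W_R\to\prod_{p\in R}F_p$. Put $u=\rho^*(v)$.

Given $m$, we define $e:J_m(S^n)\to W_R$ by its coordinates. For $p\geq\max\{m,n\}$, use a lift of $g_{n,p}|_{J_m(S^n)}$ to $M_p\vee M_p\subseteq W_p$. For the remaining $p$, use the constant map. The restriction of $\rho e$ to $S^n$ differs from $\xi$ in finitely many coordinates, and hence by an element of finite order. Therefore $e^*(u)\neq 0$.

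Suppose now that $n$ is odd. Let $\alpha\in\pi_n(W_R)$ have coordinates $\alpha_{n,p}$ for $p\geq n$ and zero otherwise. It suffices to show that $\alpha$ has non-zero image in $H_n(W_R;\bbq)$. If it does not, then some $k\alpha$ with $k\geq 1$ has zero integral Hurewicz image. Choose a CW-approximation $Z\to W_R$ with one vertex and no $1$-cells. By J.H.C. Whitehead's exact sequence \cite[Ch.~XII]{Wh}, the kernel of $\pi_n(Z)\to H_n(Z)$ is the image of $\pi_n(Z^{(n-1)})$. By compactness, $k\alpha$ comes from a finite subcomplex of $Z^{(n-1)}$. Hence $k\alpha=\varphi_\#(\gamma_i)$ for some $i$ with $n_i=n$ and some $\varphi:Q_i\to W_R$. Projecting to a factor $W_p$ with $p>\max\{k,i,n\}$ contradicts Lemma \ref{lemcount}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmuniversal}]
Let $\bbu$ be the shrinking wedge of the complexes $W_p$ over all primes. It is three-dimensional and locally contractible away from the wedge point. By Lemma \ref{lemlc1}, it is a simply connected $LC^1$ Peano continuum. Corollary \ref{corproduct} gives (1) and shows that $\bbu\to\prod_pW_p$ is a weak equivalence. It is thus enough to prove (2) and (3) with $\prod_pW_p$ in place of $\bbu$.

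For (2), let $c_1,\dots,c_t$ be a homogeneous basis of $\bigoplus_{n\geq 2}H^n(K;\bbq)$, with $c_i$ in degree $d_i$. For odd $n$, the space $K(\bbq,n)$ is a mapping telescope of self-maps of $S^n$. So on a finite complex every rational class of odd degree $n$ is pulled back from a rational class on $S^n$. Applying this to $\Sigma K$ and taking adjoints, every class of even degree $n$ on $K$ is pulled back from $\Omega S^{n+1}$. By (L3), there are $m$ and maps $h_i:K\to E^m_{d_i}$ such that $c_i$ spans the image of $h_i^*$ in degree $d_i$.

Choose pairwise disjoint infinite sets of primes $R_1,\dots,R_t$, and let $u_i$ and $e_i:E^m_{d_i}\to W_{R_i}$ be given by Lemma \ref{lemclass}. Let $f:K\to\prod_pW_p$ have component $e_ih_i$ in $W_{R_i}$ and be constant in all other coordinates. Then $f^*(u_i)$ is a non-zero multiple of $c_i$. So $f^*$ is surjective in every degree $n\neq 1$, and $f_*$ is injective in these degrees.

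For (3), choose a sequence $d_1,d_2,\dots$ in which each integer $n\geq 2$ occurs infinitely often, and choose pairwise disjoint infinite sets of primes $R_1,R_2,\dots$. Let $u_i$ be the class of degree $d_i$ given by Lemma \ref{lemclass} for $R_i$, pulled back to $\prod_pW_p$. For any $t$ and $m$, the product of the maps $e_i$ gives a map $\prod_{i\leq t}E^m_{d_i}\to\prod_pW_p$. The cohomology of its domain is the free graded-commutative algebra on the pullbacks of $u_1,\dots,u_t$, modulo the $(m+1)$-st powers of the even generators. Since $t$ and $m$ are arbitrary, the $u_i$ generate a free graded-commutative algebra.

Finally, we place $\bbu$ in $\bbr^5$. The argument above allows any three-dimensional CW-model of $M_p$. With $q=p^{a_p}$, the map $z\mapsto((1-|z|)z,z^q)$ on the unit disk embeds $S^1\cup_qe^2$ in $\mathbb{C}^2$. Take as $M_p$ its unreduced suspension in $\bbr^5$, based at a suspension point placed at the origin. A linear isomorphism moves this set into any given solid cone with vertex at the origin and makes it as small as we wish. Put the countably many summands into cones that meet only at the origin, with diameters tending to zero. Their union is $\bbu$.
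\end{proof}

\section{A proof of Theorem \ref{thmem}}\label{secem}

We first build a non-compact mapping telescope with the required homotopy groups. We then compactify it in the manner of the Warsaw circle.

\begin{proof}[Proof of Theorem \ref{thmem}]
Since $n+1$ is odd, Serre's theorems \cite{Ser} say that $\pi_i(S^{n+1})$ is finite for $i>n+1$ and has no $p$-torsion for $i<n+2p-2$. Lemma \ref{lemfiber}, with $B=S^{n+1}$, therefore gives
\[\pi_i(P_{p,n})=0\qquad\text{for }n<i\leq p.\]
The homotopy groups of each $P^a_{p,n}$ are finite. So we can choose integers $1=a_1(p)<a_2(p)<\cdots$ such that each inclusion $P^{a_j(p)}_{p,n}\to P^{a_{j+1}(p)}_{p,n}$ is zero on $\pi_i$ for $n<i\leq p$.

For $j\geq 1$, let $Z_j$ be the shrinking wedge of the complexes $P^{a_j(p)}_{p,n}$ over all primes $p>j$. Define $Z_j\to Z_{j+1}$ to be the inclusion on each summand with $p>j+1$ and to collapse the summand with $p=j+1$, if there is one. Let $Y$ be the unreduced mapping telescope of $Z_1\to Z_2\to\cdots$. By Corollary \ref{corproduct},
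\[\pi_i(Y)\cong\varinjlim_j\prod_{p>j}\pi_i\bigl(P^{a_j(p)}_{p,n}\bigr).\]
For $i<n$ all these groups vanish. For $i>n$ the bonding maps are zero once $j\geq i$. For $i=n$, each prime acts invertibly on all terms from some stage on, so $\pi_n(Y)$ is a rational vector space. It has at most continuum many elements, and the image of $\pi_n(Z_1)$ in it is $\prod_p\bbz/p\big/\bigoplus_p\bbz/p$. Hence $\pi_n(Y)\cong\bbr$.

The space $Y$ is locally compact, separable and metrizable, and it has a proper height function $t:Y\to[1,\infty)$. Let $Y\cup\{\infty\}$ be its one-point compactification, and identify $Y$ with the graph of $\sin t$ in $(Y\cup\{\infty\})\times[-1,1]$. The closure of this graph is $Y\cup L$, where $L=\{\infty\}\times[-1,1]$. Form $E$ by attaching an arc $A$ from a point of $L$ to a point $y_0\in Z_1$. Then $E$ is a path-connected compact metric space. It has dimension $n+2$ by the countable sum theorem.

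Each point of $L$ has a neighborhood $U$ in $E$ such that $y_0\notin U$ and $\sin t$ omits one of the values $\pm 1$ on $U\cap Y$. Then $U\cap Y$ is a union of sets of bounded height that are both open and closed in $U$. So a connected subset of $U$ that meets $L$ is disjoint from $Y$.

Now let $f$ be a map from a finite complex to $E$. By local connectedness, $f^{-1}(L)$ has an open neighborhood whose image misses $Y$. The image of the complement of this neighborhood is compact and misses $L$. Hence the image of $f$ lies in $L\cup A\cup t^{-1}([1,j])$ for some $j$. This space deformation retracts onto $t^{-1}([1,j])$, since $L\cup A$ is a tree attached at $y_0$. It follows that $Y\to E$ is a weak equivalence.

Every element of $\pi_n(E)$ comes from some $\pi_n(Z_j)$. Setting finitely many of its coordinates equal to zero does not change its image in $\pi_n(E)$. So it is a path-conjugate of spheres in arbitrarily small neighborhoods of the wedge point of $Z_j$. It therefore belongs to the $n$-th Spanier group, which is contained in $\ker(\Psi_n)$ for every space; see \cite{BKP} or \cite[Section 3]{AB}.
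\end{proof}

\section{For which shrinking wedges is every $\Psi_n$ bijective?}\label{secwedges}

The hypotheses of Corollary \ref{corproduct} may look special. In finite dimensions they cannot be weakened.

\begin{theorem}\label{thmwedges}
Let $X$ be the shrinking wedge of an infinite sequence $W_0,W_1,\dots$ of non-contractible, simply connected finite complexes of bounded dimension. The following are equivalent.
\begin{enumerate}
\item $\Psi_n:\pi_n(X)\to\check{\pi}_n(X)$ is an isomorphism for every $n\geq 1$.
\item Each $\widetilde{H}_*(W_j;\bbz)$ is finite, and each prime divides the orders of only finitely many of these groups.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{corproduct} shows that (2) implies (1). Suppose that (2) fails. The shrinking wedge of a subfamily is a retract of $X$, and injectivity and surjectivity of $\Psi_n$ pass to retracts. So we may discard summands. After doing so, we write $X=W_0\vee X'$ and use the notation $A=H_*(\Omega W_0)$ and $A'=H_*(\Omega X')$ of (L2).

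\textit{Case 1: for some prime $p$, infinitely many $W_j$ have non-zero reduced mod $p$ homology.} We show that some $\Psi_n$ is not surjective. As the dimensions are bounded, we may assume that this homology begins in the same degree $m+1$ for every $j$. By the Hurewicz theorem modulo finite groups of order prime to $p$, there are $\alpha_j\in\pi_{m+1}(W_j)$ with non-zero mod $p$ Hurewicz image. Their adjoints give non-zero classes $y_j\in H_m(\Omega W_j;\bbf_p)$. The sums of Whitehead products
\[\omega_l=\sum_{j=1}^{l}[[\alpha_0,\alpha_{2j-1}],\alpha_{2j}]\in\pi_{3m+1}(W_0\vee\cdots\vee W_{2l})\]
are compatible with the collapse maps, so they define an element of $\check{\pi}_{3m+1}(X)$.

Suppose that this element equals $\Psi_{3m+1}(\omega)$. The adjoint of $\omega$ determines a class in $H_*(\Omega X;\bbf_p)$. Its component in $\bar A'\otimes\bar A\otimes\bar A'$ is a sum of finitely many pure tensors, say $N$ of them. By naturality, the same bound holds for the corresponding component for $\omega_l$, which is
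\[\sum_{j=1}^{l}\bigl(\pm y_{2j-1}\otimes y_0\otimes y_{2j}\pm y_{2j}\otimes y_0\otimes y_{2j-1}\bigr).\]
Since $y_1,\dots,y_{2l}$ are linearly independent, this tensor is not a sum of fewer than $2l$ pure tensors. Taking $2l>N$ gives a contradiction.

\textit{Case 2: there is no such prime.} We show that some $\Psi_n$ is not injective. Since (2) fails, some summand, say $W_0$, has infinite reduced homology. So it has a homotopy class $\beta$ of infinite order. All but finitely many summands have finite reduced homology, and each prime divides only finitely many of the orders. We may therefore assume that the orders for $j\geq 1$ are finite and pairwise coprime. As the dimensions are bounded, we may also assume that there are elements $\alpha_j\in\pi_m(W_j)$, $j\geq 1$, of distinct prime orders and of a common degree $m$.

By Corollary \ref{corproduct}, $\pi_m(X')\cong\prod_{j\geq 1}\pi_m(W_j)$. Let $\alpha'$ have coordinates $\alpha_j$ for odd $j$ and zero for even $j$. Define $\alpha''$ in the opposite way. These two elements are linearly independent in $\pi_m(X')\otimes\bbq$. By (L1), the classes $y',y''\in H_*(\Omega X';\bbq)$ of their adjoints are linearly independent, and the class $b\in H_*(\Omega W_0;\bbq)$ of the adjoint of $\beta$ is non-zero. For $\omega=[[\beta,\alpha'],\alpha'']$, the component in $\bar A'\otimes\bar A\otimes\bar A'$ is
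\[\pm y'\otimes b\otimes y''\pm y''\otimes b\otimes y'\neq 0.\]
Hence $\omega\neq 0$. In each finite wedge $W_0\vee\cdots\vee W_l$, however, the images of $\alpha'$ and $\alpha''$ have coprime finite orders. By bilinearity of the Whitehead product, the image of $\omega$ there is zero. So $\omega$ maps to zero in the \v{C}ech homotopy group.
\end{proof}

\section{Examples}

\begin{example}[The $p$-adic $3$-sphere]
Let $X$ be the shrinking complex of the reduced telescope of $S^3\xleftarrow{p}S^3\xleftarrow{p}\cdots$. By Theorem \ref{thmcomparison}, this four-dimensional Peano continuum is weakly equivalent to $(S^3)^{\wedge}_p$, and
\[\pi_n(X)\cong\check{\pi}_n(X)\cong\pi_n(S^3)\otimes\bbz_p\qquad\text{for all }n.\]
The $k$-th sphere of the telescope represents $p^k\in\bbz_p=\pi_3(X)$. So $X$ contains arbitrarily small essential $3$-spheres, and the isomorphism theorems of \cite{AB,KS} do not apply in any degree $n\geq 3$. Rationally, $X$ is a $K(\bbq_p,3)$. Thus $H_{3m}(X;\bbq)$ is the $m$-th exterior power of the rational vector space $\bbq_p$, and $H^3(X;\bbq)$ has non-zero cup products of every length.
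\end{example}

\begin{example}[A shape kernel with no Spanier elements]
Let $X'$ be the shrinking wedge of the spaces $S^2\cup_pe^3$ over all primes, and let $X=S^2\vee X'$. Every $\Psi_n$ is an isomorphism for $S^2$ and for $X'$. Yet Case 2 in the proof of Theorem \ref{thmwedges} gives a non-zero element of $\ker(\Psi_4)$ for $X$.

Cover $X$ by the open disk $S^2\setminus\{x_0\}$ and an open set that deformation retracts onto $X'$. This cover shows that the fourth Spanier group of $X$ lies in $\pi_4(X')$, on which $\Psi_4$ is injective. So the Spanier group is trivial. In the equality between Spanier group and shape kernel proved in \cite{AB}, the hypothesis $LC^{n-1}$ therefore cannot be replaced by $LC^1$, even for three-dimensional Peano continua.
\end{example}

\begin{example}[Homology embeddings that no polyhedron detects]
Let $\bbu_j$ be the shrinking wedge of the summands $W_p$ of $\bbu$ with $p>j$. Let $Y$ be the four-dimensional mapping telescope of the retractions $\bbu=\bbu_1\to\bbu_2\to\cdots$. By Corollary \ref{corproduct}, each retraction is surjective with finite kernel on every homotopy group. So $\bbu\to Y$ is a rational equivalence.

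For a simply connected finite complex $K$, the map $f$ of Theorem \ref{thmuniversal} thus gives a map $K\to Y$ that is injective on rational homology. In $Y$, this map is homotopic to $K\to\bbu\to\bbu_j\subseteq\bbu$ for every $j$, since the two maps agree after retraction to $\bbu_j$. These composites have images in arbitrarily small neighborhoods of the wedge point. Consequently $K\to Y\to P$ is null-homotopic for every map from $Y$ to a polyhedron $P$.
\end{example}

\begin{example}[Finite coefficients]
By Theorem \ref{thmcomparison} and (C1), $\bbu$ has the mod $p$ homology of the three-dimensional complex $W_p$. Hence $H_n(\bbu;\bbf_p)=0$ for every prime $p$ and every $n>3$. It follows that $H_n(\bbu;\bbz)$ is a rational vector space for $n>3$, and by Theorem \ref{thmuniversal} it is infinite-dimensional. In particular, $\bbq$ cannot be replaced by a finite field in part (2) of that theorem.
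\end{example}

\end{document}
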